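\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dF}{\operatorname{det}_F}
\newcommand{\dz}{\operatorname{det}_\zeta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\trn}[1]{\|#1\|_{\Tr}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\pdo}{\psi{\rm do}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ {\bf #1}\par\nopagebreak\smallskip}

\begin{document}

\title[Zeta determinants as boundary Jacobians]{Zeta Determinants of Dirac Laplacians as Boundary Jacobians}
\author{Claude}
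\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Scott's formula for the ratio of the
$\zeta$-determinants of two Dirac Laplacians with boundary conditions of
APS-type. The ratio is the limit of the squared Jacobian of a single linear
map, measured in a family of graph norms, and this limit is found by one
application of Green's formula. No product structure at the boundary is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a direct proof of a theorem of Scott \cite{Sc02} on the way
the $\zeta$-determinant of a Dirac Laplacian depends on a global boundary
condition. Let $D$ be an operator of Dirac-type on a compact $n$-manifold $X$
with boundary $Y$. Let $H(D)\subset L^2(Y)$ be the space of boundary values of
solutions of $D\psi=0$, and let $C$ be the orthogonal projection onto it. A
pseudodifferential projection $P$ on $Y$ determines a realization $D_P$, by the
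condition $P(\psi|_Y)=0$, a Laplacian $\Delta_P=D_P^*D_P$, and a boundary
operator $S(P)=P|_{H(D)}:H(D)\to\ran P$. Suppose that $X$ and $D$ have product
form near $Y$, that $P_1-C$ and $P_2-C$ have order $<-n$, and that $D_{P_1}$
and $D_{P_2}$ are invertible. Theorem~A of \cite{Sc02} (Theorem~4.2 there)
states that
\begin{equation}\label{e:A}
\frac{\dz\Delta_{P_1}}{\dz\Delta_{P_2}}
=\frac{\dF\big(S(P_1)^*S(P_1)\big)}{\dF\big(S(P_2)^*S(P_2)\big)}\ ,
\end{equation}
where $\dF$ is the Fredholm determinant on $H(D)$.

Scott's proof follows the variational method of Scott and Wojciechowski
\cite{SW00}. The Laplacian is rewritten as a first-order system, whose
Calder\'on projector is computed. Resolvent and heat trace expansions then show
that the two sides of \eqref{e:A} have the same variation in $D$. Their
quotient is finally shown to define a positive character of a unitary group
acting on the boundary conditions, and so to equal $1$.

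Later work of Loya and Park \cite{LP05} and of Lee \cite{Le07} treats formally
self-adjoint $D$ in the product case, with $P$ in the smooth self-adjoint
Grassmannian, and extends the formula to operators with a kernel; see the review
in \cite[\S2]{HL13}. The route described there compares $\Delta_P$ with the
Dirichlet Laplacian by a formula of Burghelea--Friedlander--Kappeler type
\cite{BFK92}. It requires the $\zeta$-determinant of a compression of the
Dirichlet-to-Neumann operator, and the asymptotic expansion of that determinant
in a spectral parameter.

Our argument rests on the observation that both sides of \eqref{e:A} are squared
Jacobians. A section satisfying the first boundary condition can be corrected,
by a unique solution of $D\psi=0$, so that it satisfies the second. This
defines a linear map $J$, which induces a map $j$ on boundary values.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.5}
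\begin{tabular}{|l|c|c|}\hline
 & Interior & Boundary\\ \hline
Map & $J:\operatorname{dom}D_{P_1}\to\operatorname{dom}D_{P_2}$
    & $j:\Ker P_1\to\Ker P_2$\\
Squared norm & $\|D\psi\|^2+k^2\|\psi\|^2$ & $\|\phi\|_{L^2(Y)}^2$\\
Squared Jacobian & $\dF(J^*J)$ & $\dF(j^*j)$\\
Relation to \eqref{e:A} & tends to the left side & equals the right side\\ \hline
\end{tabular}
\end{center}
\medskip

The first Jacobian is unchanged if $J$ is altered by a trace class map which
depends only on boundary values and does not affect them. We may therefore make
the correction with a boundary layer $e^{-ku}\phi$, where $u$ is the normal
coordinate. Such a layer has squared norm about $k\|\phi\|^2$, and this leads to
\begin{equation}\label{e:key}
\dF(J^*J)=\dF(j^*j)+O(k^{-1})\ ,\qquad k\to\infty\ .
\end{equation}
The proof of \eqref{e:key} uses Green's formula and the trace inequality for
$H^1(X)$. Neither $D$ nor $P$ is deformed, and there is no auxiliary boundary
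problem, parameter-dependent calculus or trace expansion. The one substantial
fact that we use is Seeley's theorem that $C$ is pseudodifferential, which is
already needed to state the result. We obtain slightly more than \eqref{e:A}:
the relative formula holds without product structure, and for any invertible
well-posed pair with $P_1-P_2$ of order $<-n$, whether or not the $P_i$ are
close to $C$ (Theorem~\ref{t:main}).

Several of the ideas are borrowed. The expression of a relative
$\zeta$-determinant through the behaviour of a Fredholm determinant at infinity
is in \cite[\S2]{Sc02}; related results are in \cite{Fo87,Mu98,HaLe21}. The
graph coordinates of \S3 are used in \cite[\S3.4]{Sc02}. Comparing boundary
conditions through quadratic forms goes back to Birman \cite{Bi62}, and
exponential boundary layers are a classical device. For a different problem,
Kalvin \cite{Ka26} has recently fixed the constant in a relative gluing formula
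by a trace norm estimate at infinity. The contribution here is the Jacobian
argument for \eqref{e:key}.

In \S2 we prove the elementary case of the relation between $\zeta$- and
Fredholm determinants that we need. In \S3 we set up the boundary problems and
compute $\dF(j^*j)$. In \S4 we prove \eqref{e:key} and deduce \eqref{e:A}. An
example in dimension one is given in \S5.

\section{Limits of Fredholm Determinants and the Relative Zeta Function}

We use the standard properties of the Fredholm determinant \cite[Ch.~3]{Si05}.
It is multiplicative, invariant under similarity, and satisfies
$(\log\dF M)'=\Tr(M^{-1}M')$ along a path of invertible operators which is
differentiable in trace norm. If $A$ is trace class between two Hilbert spaces
and $B$ is bounded in the opposite direction, then
\begin{equation}\label{e:AB}
\dF(1+AB)=\dF(1+BA)\ .
\end{equation}
If $A$ and $B$ are trace class on one Hilbert space, then
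\begin{equation}\label{e:lip}
|\dF(1+A)-\dF(1+B)|\le\trn{A-B}\,\exp\big(1+\trn{A}+\trn{B}\big)\ .
\end{equation}

\begin{prop}\label{p:mellin}
Let $a_1,a_2$ be positive compact operators with $a_1-a_2$ of trace class.
Suppose that, for some $F_\infty>0$ and as $\lambda\to+\infty$,
\begin{equation}\label{e:F}
F(\lambda):=\dF\big((1+\lambda a_1)^{-1}(1+\lambda a_2)\big)
=F_\infty+O(\lambda^{-1/2})\ .
\end{equation}
Then $Z(s)=\Tr(a_1^s-a_2^s)$ extends holomorphically from $\re s>1$ to
$\re s>-1/2$, with $Z(0)=0$ and $e^{-Z'(0)}=F_\infty$.
\end{prop}

\begin{proof}
Put $f=\log F$, $f_\infty=\log F_\infty$ and
$r_i(\lambda)=a_i(1+\lambda a_i)^{-1}$. The operator
\[
r_2-r_1=(1+\lambda a_2)^{-1}(a_2-a_1)(1+\lambda a_1)^{-1}
\]
is bounded in trace norm for $\lambda\ge0$, and its trace is $f'(\lambda)$. Fix
$\varepsilon>0$ with $\varepsilon\rho<1$, where $\rho=\max_i\|a_i\|$. For
$0<\alpha\le\rho$ and $0<\re s<1$, Euler's integral gives
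\[
\frac{\pi\alpha^s}{\sin\pi s}
=\int_0^\infty\frac{\lambda^{-s}\alpha\,d\lambda}{1+\lambda\alpha}
=\sum_{l\ge1}\frac{(-1)^{l-1}\varepsilon^{l-s}}{l-s}\,\alpha^l
+\int_\varepsilon^\infty\frac{\lambda^{-s}\alpha\,d\lambda}{1+\lambda\alpha}\ .
\]
By analytic continuation the outer expressions agree for all non-integer $s$
with $\re s>0$. Substitute $a_2$ and $a_1$ for $\alpha$ and subtract. For
$\re s>1$ the sum and the integral converge in trace norm, since
$\trn{a_2^l-a_1^l}\le l\rho^{l-1}\trn{a_2-a_1}$. Taking the trace and
integrating by parts, we obtain
\begin{align*}
-\frac{\pi Z(s)}{\sin\pi s}
={}&\sum_{l\ge1}\frac{(-1)^{l-1}\varepsilon^{l-s}}{l-s}\Tr(a_2^l-a_1^l)\\
&+\varepsilon^{-s}\big(f_\infty-f(\varepsilon)\big)
+s\int_\varepsilon^\infty\lambda^{-s-1}\big(f(\lambda)-f_\infty\big)\,d\lambda\ .
\end{align*}
The right side is holomorphic for $\re s>-1/2$, apart from simple poles at
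positive integers, which $\sin\pi s$ cancels. At $s=0$ the series equals
$\int_0^\varepsilon f'=f(\varepsilon)$, so the right side equals $f_\infty$.
Hence $Z(s)=-sf_\infty+O(s^2)$.
\end{proof}

\section{Global Boundary Problems and the Boundary Jacobian}

\subsection{Analytic Setting}

Let $X$ be a compact Riemannian $n$-manifold with boundary $Y$, let $E^1,E^2$ be
Hermitian bundles over $X$, and let $D:C^\infty(X,E^1)\to C^\infty(X,E^2)$ be a
first-order elliptic differential operator. We assume that $D$ is of
\emph{Dirac-type}: in a collar $[0,1)\times Y$, with inward normal coordinate $u$,
\begin{equation}\label{e:collar}
D=\sigma(\partial_u+\Aa_u)\ ,
\end{equation}
where $\sigma$ is a unitary bundle isomorphism and $\Aa_u$ is a smooth family
of first-order differential operators on $Y$, with $\Aa_0$ self-adjoint up to
order zero. In the \emph{product case} the metrics are products in the collar,
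$\sigma$ and $\Aa_u$ are constant in $u$, and $\Aa_u$ is self-adjoint. We omit
the bundles from the notation for Sobolev spaces.

The formal adjoint satisfies $D^*\sigma=-\partial_u+\Aa'_u$, with $\Aa'_u$
another family of first-order operators on $Y$. If
$\gamma:H^1(X)\to H^{1/2}(Y)$ is the restriction map, Green's formula reads
\begin{equation}\label{e:green}
\ip{\omega}{D\psi}=\ip{D^*\omega}{\psi}-\ip{\gamma\omega}{\sigma\gamma\psi}\ ,
\qquad \omega,\psi\in H^1(X)\ .
\end{equation}
Let $H=H(D)$ be the closure in $L^2(Y)$ of
$\{\gamma\psi\mid\psi\in H^1(X),\ D\psi=0\}$. We quote the following classical
result.

\begin{prop}[\cite{Se66,Se69}; see also \cite{BW93,BLZ09}]\label{p:calderon}
The orthogonal projection $C$ onto $H$ is a classical pseudodifferential
operator $(\pdo)$ of order $0$. Every element of $H\cap H^{1/2}(Y)$ has the form
$\gamma\psi$ with $\psi\in H^1(X)$ and $D\psi=0$.
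\end{prop}

An orthogonal projection $P$ on $L^2(Y)$ is \emph{well-posed} if it is a
classical $\pdo$ of order $0$ whose principal symbol maps the range of the
principal symbol of $C$ bijectively onto its own range. The operator $D_P$ is
the restriction of $D$ to
\[
V=\{\psi\in H^1(X)\mid P\gamma\psi=0\}\ .
\]
It is \emph{invertible} if $D:V\to L^2(X)$ is bijective. The inverse
$G:L^2(X)\to H^1(X)$ is then bounded, by the open mapping theorem. The Laplacian
$\Delta_P=D_P^*D_P$ has inverse $GG^*$, which has the same eigenvalues as $G^*G$.
Hence
\begin{equation}\label{e:zeta}
\zeta(\Delta_P,s):=\Tr\Delta_P^{-s}=\Tr(G^*G)^s\ ,\qquad \re s>n/2\ .
\end{equation}
We write $S(P)=P|_H:H\to\ran P$, so that $S(P)^*S(P)=CPC|_H$.

Let $\Psi$ denote the $\pdo$s on $Y$ of order $<-n$. This class is stable under
adjoints and under composition with $\pdo$s of order $0$. Since $\dim Y=n-1$,
\begin{equation}\label{e:ideal}
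\text{every element of $\Psi$ is trace class as a map $L^2(Y)\to H^1(Y)$.}
\end{equation}

\begin{lem}\label{l:split}
Let $P$ be well-posed with $D_P$ invertible. Then $\Sigma=CPC+1-C$ has an inverse
which is a $\pdo$ of order $0$. The space $L^2(Y)$ is the direct sum of $H$ and
$\Ker P$, and $\Pi=\Sigma^{-1}CP$ is the projection onto $H$ along $\Ker P$.
On $H^1(X)$,
\begin{equation}\label{e:GD}
\gamma GD=(1-\Pi)\gamma\ .
\end{equation}
\end{lem}

\begin{proof}
The operator $\Sigma$ is self-adjoint, and it is elliptic because $P$ is
well-posed. An element $\phi$ of its kernel is smooth and satisfies
$\|PC\phi\|^2+\|(1-C)\phi\|^2=0$. So $\phi=\gamma\psi$ with $\psi\in V$ and
$D\psi=0$, whence $\phi=0$. This proves the first assertion.

Since $\Sigma$ commutes with $C$, the operator $\Pi$ has range in $H$, is the
identity on $H$, and vanishes on $\Ker P$. For $\psi\in H^1(X)$, the two terms in
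\[
\gamma\psi=\gamma(\psi-GD\psi)+\gamma GD\psi
\]
lie in $H$ and $\Ker P$ respectively. This gives \eqref{e:GD}. It also gives
$P(1-\Pi)=0$ on $H^{1/2}(Y)$, and hence on $L^2(Y)$, so $\Ker\Pi=\Ker P$.
\end{proof}

\subsection{The Boundary Jacobian}

Let $P_1,P_2$ be well-posed, with $P_1-P_2\in\Psi$ and with $D_{P_1},D_{P_2}$
invertible. We attach the index $i$ to the objects $V,G,\Sigma,\Pi$ belonging to
$P_i$, and put $S_i=S(P_i)$ and $W_i=\Ker P_i$. Projection along $H$ is an
isomorphism
\[
j=(1-\Pi_2)|_{W_1}:W_1\longrightarrow W_2\ .
\]
From the formula for $\Pi_2$ we have $j=1+w$ on $W_1$. Then
$j^*=(1-P_1)(1+w^*)=1+w'$ on $W_2$, where
\begin{equation}\label{e:w}
w=\Sigma_2^{-1}C(P_1-P_2)\in\Psi\ ,\qquad
w'=P_2-P_1+(1-P_1)w^*\in\Psi\ .
\end{equation}
Note that $w$ has range in $H$.

\begin{prop}\label{p:jac}
$\dF(j^*j)=\dF\big((S_2^*S_2)^{-1}S_1^*S_1\big)>0$.
\end{prop}

\begin{proof}
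The space $W_i$ is the graph of $T_i=-\Pi_i|_{H^\perp}:H^\perp\to H$, and
$j(x+T_1x)=x+T_2x$. Hence $T_2-T_1=w(1+T_1)$ is trace class, and $j^*j$ is
similar to $(1+T_1^*T_1)^{-1}(1+T_2^*T_2)$. The space $\ran P_i=W_i^\perp$ is the
graph of $-T_i^*:H\to H^\perp$. The formula for the orthogonal projection onto a
graph therefore gives $S_i^*S_i=(1+T_iT_i^*)^{-1}$. So we must show that
\[
\dF\big((1+T_1^*T_1)^{-1}(1+T^*T)\big)=\dF\big((1+TT^*)(1+T_1T_1^*)^{-1}\big)
\]
at $T=T_2$. Both sides equal $1$ at $T=T_1$. Along the segment from $T_1$ to
$T_2$ their logarithmic derivatives are
$2\re\Tr\big((1+T^*T)^{-1}T^*\dot T\big)$ and
$2\re\Tr\big(T^*(1+TT^*)^{-1}\dot T\big)$, and these are equal. Positivity holds
because $j$ is invertible.
\end{proof}

\section{The Determinant of the Laplacian}

If $Z(s)=\zeta(\Delta_{P_1},s)-\zeta(\Delta_{P_2},s)$ continues holomorphically
to $s=0$, we put $\dz(\Delta_{P_1},\Delta_{P_2})=e^{-Z'(0)}$. When the two
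$\zeta$-functions are separately regular at $0$, this is the quotient of the
determinants $\dz\Delta_{P_i}=e^{-\zeta'(\Delta_{P_i},0)}$.

\begin{thm}\label{t:main}
Let $D$ be of Dirac-type. Let $P_1,P_2$ be well-posed projections such that
$P_1-P_2$ has order $<-n$ and $D_{P_1},D_{P_2}$ are invertible. Then
$\zeta(\Delta_{P_1},s)-\zeta(\Delta_{P_2},s)$ extends holomorphically to
$\re s>-1/2$ and vanishes at $s=0$, and
\begin{equation}\label{e:main}
\dz(\Delta_{P_1},\Delta_{P_2})
=\dF\Big(\big(S(P_2)^*S(P_2)\big)^{-1}S(P_1)^*S(P_1)\Big)\ .
\end{equation}
\end{thm}

Scott states his theorem for \emph{admissible} boundary conditions. These are
the classical $\pdo$s $B$ of order $0$ with closed range and with $B-C\in\Psi$.
Let $P[B]$ be the orthogonal projection onto $(\Ker B)^\perp$. The conditions
$B\gamma\psi=0$ and $P[B]\gamma\psi=0$ are the same, so $D_B=D_{P[B]}$ and
$\Delta_B=\Delta_{P[B]}$. In the product case Grubb \cite{Gr99,Gr01} proved that
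$\zeta(\Delta_B,s)$ is meromorphic and regular at $s=0$. We need this only to
give a meaning to the individual determinants in the next statement.

\begin{cor}[Scott's Theorem A]\label{c:A}
In the product case, let $B_1,B_2$ be admissible with $D_{B_1},D_{B_2}$
invertible, and let $P_i=P[B_i]$. Then \eqref{e:A} holds. In particular, for
admissible $B$ with $D_B$ invertible,
\begin{equation}\label{e:abs}
\dz\Delta_B=\dz\Delta_C\cdot\dF\big(S(P[B])^*S(P[B])\big)\ .
\end{equation}
\end{cor}

\begin{rem}
(1) The right side of \eqref{e:A} may also be written as a relative
$\zeta$-determinant, as in \cite{Sc02}. Indeed, for $Q_i=S_i^*S_i$ the function
$\Tr(Q_1^{-s}-Q_2^{-s})$ is entire, and its derivative at $0$ is
$-\log(\dF Q_1/\dF Q_2)$.

(2) In \cite{Sc02} admissibility is defined using a Calder\'on projector $Q$
onto $H$ which need not be orthogonal. This makes no difference. In the product
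case $Q-Q^*$ is smoothing \cite{Gr99}, and so is $Q-C=C(Q-Q^*)$.

(3) Suppose that $D_B$ has index zero but is not invertible, and that $D$ has the
unique continuation property, as is assumed in \cite{Sc02}. Then $S(P[B])$ has a
kernel, and both sides of \eqref{e:abs} vanish under the convention that an
operator with a kernel has determinant $0$.
\end{rem}

\subsection{Proof of Theorem \ref{t:main}}

For $k\ge1$ and $\psi,\omega\in H^1(X)$ put
\[
\ip{\psi}{\omega}_k=\ip{D\psi}{D\omega}+k^2\ip{\psi}{\omega}\ .
\]
On $V_i$ we have $\|\psi\|_{H^1}\le c\|D\psi\|$, because $G_i$ is bounded. So
$V_i$ is a Hilbert space for this inner product, and we use it for all adjoints
and norms of maps to or from $V_i$. The letter $c$ denotes constants independent
of $k$.

\step{A boundary layer}

Fix $\chi\in C_c^\infty([0,1))$ with $\chi(0)=1$. Define
$\ell:H^1(Y)\to H^1(X)$ and $t:H^1(X)\to L^2(Y)$ by
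\[
(\ell\phi)(u,y)=k^{-1/2}\chi(u)e^{-ku}\phi(y)\ ,\qquad t=k^{1/2}\gamma\ .
\]
Then $t\ell=1$. The next lemma says that $\ell$ and $t$ are uniformly bounded
and almost adjoint. It is the only estimate in the proof.

\begin{lem}\label{l:layer}
For $\phi\in H^1(Y)$ and $\psi\in V_i$,
\begin{gather}
\|t\psi\|\le c\|\psi\|_k\ ,\qquad \|\ell\phi\|_k\le c\|\phi\|_{H^1}\ ,\label{e:bounds}\\
\ip{\ell\phi}{\psi}_k=\ip{\phi}{t\psi}+\ip{R_i\phi}{\psi}_k\ ,\label{e:adjoint}
\end{gather}
where $R_i:H^1(Y)\to V_i$ has norm at most $c/k$.
\end{lem}

\begin{proof}
Integrating $\partial_u|\chi\psi|^2$ over the collar gives
$\|\gamma\psi\|^2\le c\|\psi\|\,\|\psi\|_{H^1}$. Hence
$\|t\psi\|^2\le ck\|\psi\|\,\|D\psi\|\le c\|\psi\|_k^2$.

The function $k^{-1/2}e^{-ku}$ has norm less than $1/k$ in $L^2(0,\infty)$. So
$\|\ell\phi\|\le c\|\phi\|/k$, and the collar forms of $D$ and $D^*\sigma$ give
\[
D\ell\phi=-k\sigma\ell\phi+q_1\ ,\qquad D^*\sigma\ell\phi=k\ell\phi+q_2\ ,\qquad
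\|q_1\|+\|q_2\|\le\frac ck\|\phi\|_{H^1}\ .
\]
This proves the second bound in \eqref{e:bounds}. Green's formula
\eqref{e:green} with $\omega=\sigma\ell\phi$ yields
\begin{align*}
\ip{D\ell\phi}{D\psi}
&=-k\ip{\sigma\ell\phi}{D\psi}+\ip{q_1}{D\psi}\\
&=-k^2\ip{\ell\phi}{\psi}-k\ip{q_2}{\psi}+\ip{\phi}{t\psi}+\ip{q_1}{D\psi}\ .
\end{align*}
Therefore
$|\ip{\ell\phi}{\psi}_k-\ip{\phi}{t\psi}|\le ck^{-1}\|\phi\|_{H^1}\|\psi\|_k$, and
the Riesz representation theorem provides $R_i$.
\end{proof}

We lift $j=1+w$ and $j^*=1+w'$ to the interior by setting
\[
L=1+\ell wt:V_1\to V_2\ ,\qquad L'=1+\ell w't:V_2\to V_1\ .
\]
These maps have the stated targets because $tL=jt$ and $tL'=j^*t$. By
\eqref{e:bounds} they are bounded uniformly in $k$.

\step{The Fredholm determinant as a Jacobian}

Put $a_i=G_i^*G_i$, with $G_i$ regarded here as an operator between $L^2$ spaces.

\begin{lem}\label{l:jacobian}
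The operator $a_1-a_2$ is trace class, and the function $F$ of \eqref{e:F}
satisfies $F(k^2)=\dF(L^*L)$.
\end{lem}

\begin{proof}
Let $J=G_2D:V_1\to V_2$, and let $A=G_1D\ell w:W_1\to V_1$. By \eqref{e:ideal},
$A$ is trace class. By \eqref{e:GD}, $tA=(1-\Pi_1)w$, and this is zero because
$w$ has range in $H$. So $N=At$ satisfies $tN=0$ and $N^2=0$, and
$\dF(1+N)=1$ by \eqref{e:AB}. Since $DL=D(1+N)$ and $L$ maps into $V_2$,
\begin{equation}\label{e:LJ}
L=J(1+N)\ .
\end{equation}
It follows that $J=L(1-N)=1+\ell wt-N$. Thus
$G_2-G_1=JG_1-G_1=(\ell wt-N)G_1$ is trace class, and so is $a_2-a_1$.

For $g,h\in L^2(X)$ we have $\ip{G_ig}{G_ih}_k=\ip{(1+k^2a_i)g}{h}$. Since
$JG_1=G_2$, this gives
\[
G_1^{-1}(J^*J)G_1=(1+k^2a_1)^{-1}(1+k^2a_2)\ .
\]
Hence $F(k^2)=\dF(J^*J)$, which equals $\dF(L^*L)$ by \eqref{e:LJ}.
\end{proof}

\step{The limit of the Jacobian}

\begin{lem}\label{l:limit}
$\dF(L^*L)=\dF(j^*j)+O(k^{-1})$.
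\end{lem}

\begin{proof}
Let $\psi_i\in V_i$. Since $j$ and $j^*$ are adjoint,
$\ip{wt\psi_1}{t\psi_2}=\ip{t\psi_1}{w't\psi_2}$. So \eqref{e:adjoint} gives
\begin{align*}
\ip{L\psi_1}{\psi_2}_k-\ip{\psi_1}{L'\psi_2}_k
&=\ip{\ell wt\psi_1}{\psi_2}_k-\ip{\psi_1}{\ell w't\psi_2}_k\\
&=\ip{R_2wt\psi_1}{\psi_2}_k-\ip{\psi_1}{R_1w't\psi_2}_k\ .
\end{align*}
That is, $L^*-L'=(R_2wt)^*-R_1w't$. By \eqref{e:ideal} and Lemma~\ref{l:layer}
this operator has trace norm at most $c/k$. Hence
\begin{equation}\label{e:close}
\trn{L^*L-L'L}\le c/k\ .
\end{equation}

Since $tL=jt$, we have $L'L=1+\ell mt$, where $m=w+w'j=j^*j-1$. The operator $m$
is independent of $k$, and is trace class from $W_1$ to $W_1\cap H^1(Y)$ with the
$H^1$ norm. So $\ell m:W_1\to V_1$ is trace class and $\trn{\ell mt}\le c$. By
\eqref{e:AB},
\[
\dF(L'L)=\dF(1+t\ell m)=\dF(1+m)=\dF(j^*j)\ .
\]
The lemma now follows from \eqref{e:lip} and \eqref{e:close}.
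\end{proof}

Lemmas \ref{l:jacobian} and \ref{l:limit} prove \eqref{e:key}, and show that
\eqref{e:F} holds with $F_\infty=\dF(j^*j)$. By \eqref{e:zeta},
$\zeta(\Delta_{P_1},s)-\zeta(\Delta_{P_2},s)=\Tr(a_1^s-a_2^s)$ for large $\re s$.
Propositions \ref{p:mellin} and \ref{p:jac} complete the proof of
Theorem~\ref{t:main}.\qed

\subsection{Proof of Corollary \ref{c:A}}

Let $B$ be admissible. Then $K=B^*B-C$ lies in $\Psi$. Since $B$ has closed
range, a small circle $\Gamma$ about $0$ separates $0$ from the nonzero spectra
of $B^*B$ and $C$. The corresponding Riesz projections are $1-P[B]$ and $1-C$, so
\[
C-P[B]=\frac1{2\pi i}\int_\Gamma(z-B^*B)^{-1}K(z-C)^{-1}\,dz\ .
\]
The two resolvents are inverses of elliptic operators of order $0$, and so are
continuous families of $\pdo$s of order $0$. Hence $P[B]-C\in\Psi$. In
particular $P[B]$ is well-posed, and $S(P[B])^*S(P[B])-1=C(P[B]-C)|_H$ is trace
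class. Theorem~\ref{t:main} therefore applies to $P[B_1]$ and $P[B_2]$, and the
right side of \eqref{e:main} is the quotient in \eqref{e:A}.

For \eqref{e:abs} we take $B_2=C$, for which $S(C)=1$. It remains to check that
$D_C$ is invertible. If $D\psi=0$ and $C\gamma\psi=0$, then $\gamma\psi=0$, so
$\psi\in\Ker D_B=0$. Given $g\in L^2(X)$, subtract from $D_B^{-1}g$ a solution of
$D\psi=0$ with boundary value $C\gamma D_B^{-1}g$, which exists by
Proposition~\ref{p:calderon}. The result is a preimage of $g$ under $D_C$.\qed

\section{An Example in Dimension One}

Let $D=d/dx$ on $[0,\beta]$, so that $L^2(Y)=\mathbb{C}^2$ and $H$ is spanned by
$(1,1)$. Let $P_\theta$ be the projection onto $(\cos\theta,\sin\theta)$, with
$\sin2\theta\ne-1$. Then $S(P_\theta)^*S(P_\theta)=(1+\sin2\theta)/2$. The
eigenvalues $\mu^2$ of $\Delta_{P_\theta}$ are given by
$\cos\mu\beta+\sin2\theta=0$, and so, for $P_i=P_{\theta_i}$,
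\[
F(k^2)=\frac{\cosh k\beta+\sin2\theta_2}{\cosh k\beta+\sin2\theta_1}\cdot
\frac{1+\sin2\theta_1}{1+\sin2\theta_2}\ .
\]
As $k\to\infty$ this tends to $(1+\sin2\theta_1)/(1+\sin2\theta_2)$, in agreement
with \eqref{e:key}.

The example also shows that invertibility of $D_P$ cannot be weakened to
invertibility of $\Delta_P$. For $P=1$ the operator $\Delta_P$ is the Dirichlet
Laplacian, with determinant $2\beta$. On the other hand $S(P)^*S(P)=1$, and the
antiperiodic Laplacian $\Delta_C$ has determinant $4$ for every $\beta$.

\begin{thebibliography}{99}

\bibitem{Bi62} M. Sh. Birman, \emph{Perturbations of the continuous spectrum of
a singular elliptic operator by varying the boundary and the boundary
conditions}, Vestnik Leningrad. Univ. \textbf{17} (1962), no.~1, 22--55.

\bibitem{BLZ09} B. Booss-Bavnbek, M. Lesch and C. Zhu, \emph{The Calder\'on
projection: new definition and applications}, J. Geom. Phys. \textbf{59} (2009),
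784--826; arXiv:0803.4160.

\bibitem{BW93} B. Booss-Bavnbek and K. P. Wojciechowski, \emph{Elliptic Boundary
Problems for Dirac Operators}, Birkh\"auser, Boston, 1993.

\bibitem{BFK92} D. Burghelea, L. Friedlander and T. Kappeler,
\emph{Meyer--Vietoris type formula for determinants of elliptic differential
operators}, J. Funct. Anal. \textbf{107} (1992), 34--65.

\bibitem{Fo87} R. Forman, \emph{Functional determinants and geometry}, Invent.
Math. \textbf{88} (1987), 447--493.

\bibitem{Gr99} G. Grubb, \emph{Trace expansions for pseudodifferential boundary
problems for Dirac-type operators and more general systems}, Ark. Mat.
\textbf{37} (1999), 45--86.

\bibitem{Gr01} G. Grubb, \emph{Poles of zeta and eta functions for perturbations
of the Atiyah--Patodi--Singer problem}, Comm. Math. Phys. \textbf{215} (2001),
583--589.

\bibitem{HaLe21} L. Hartmann and M. Lesch, \emph{Zeta and Fredholm determinants
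of self-adjoint operators}, arXiv:2106.02444.

\bibitem{HL13} R.-T. Huang and Y. Lee, \emph{The gluing formula of the
zeta-determinants of Dirac Laplacians for certain boundary conditions},
arXiv:1311.4281.

\bibitem{Ka26} V. Kalvin, \emph{Determinants of Dirichlet and Neumann Laplacians
on constant curvature surfaces with geodesic polygonal boundary},
arXiv:2610.35383.

\bibitem{Le07} Y. Lee, \emph{The zeta-determinants of Dirac Laplacians with
boundary conditions on the smooth, self-adjoint Grassmannian}, J. Geom. Phys.
\textbf{57} (2007).

\bibitem{LP05} P. Loya and J. Park, \emph{On gluing formulas for the spectral
invariants of Dirac type operators}, Electron. Res. Announc. Amer. Math. Soc.
\textbf{11} (2005), 1--11.

\bibitem{Mu98} W. M\"uller, \emph{Relative zeta functions, relative determinants
and scattering theory}, Comm. Math. Phys. \textbf{192} (1998), 309--347.

\bibitem{Sc02} S. Scott, \emph{Zeta determinants on manifolds with boundary},
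J. Funct. Anal. \textbf{192} (2002), 112--185; arXiv:math/0406315.

\bibitem{SW00} S. G. Scott and K. P. Wojciechowski, \emph{The $\zeta$-determinant
and Quillen determinant for a Dirac operator on a manifold with boundary}, Geom.
Funct. Anal. \textbf{10} (2000), 1202--1236.

\bibitem{Se66} R. T. Seeley, \emph{Singular integrals and boundary value
problems}, Amer. J. Math. \textbf{88} (1966), 781--809.

\bibitem{Se69} R. T. Seeley, \emph{Topics in pseudo-differential operators}, in:
Pseudo-Differential Operators (C.I.M.E., Stresa, 1968), Cremonese, Rome, 1969,
167--305.

\bibitem{Si05} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed.,
Amer. Math. Soc., Providence, 2005.

\end{thebibliography}

\end{document}
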